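\documentclass[a4paper,reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathsf{k}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Nb}{Nb}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gldim}
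\newcommand{\intresgldim}{\operatorname{int\text{-}res\text{-}gldim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\mathrm D}
\newcommand{\I}{\mathbb I}
\newcommand{\PP}{\mathsf P}
\newcommand{\LL}{\mathsf L}
\newcommand{\KK}{\mathsf K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\mm}{\mathbf m}
\newcommand{\ee}{\mathbf e}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\title[Cubical resolutions and grids]{Interval Endomorphism Algebras: Cubical Resolutions and Grids of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite connected poset $P$, let $\Lambda_P$ be the algebra whose
indecomposable projective modules correspond to the interval representations
of $P$. Aoki expressed its global dimension as a maximum over saturated pairs
of intervals and evaluated this maximum for products of two chains.

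We construct a projective resolution of each simple $\Lambda_P$-module, with
terms and differentials in closed form. It yields explicit complexes computing
the interval Betti numbers of every representation of $P$. We use it to show
that $\gldim\Lambda_{Q\times[m]}$ stabilizes at $2|Q|$ for every finite
connected poset $Q$ with $|Q|\geq2$, and we find the exact threshold.

Our main result determines the global dimension for grids of every dimension.
If $G$ is a product of at least two nontrivial finite chains, with rank sizes
$w_0,\ldots,w_N$, then over every field
\[
\gldim\Lambda_G=w_{\lfloor N/2\rfloor-1}+w_{\lfloor N/2\rfloor+1}.
\]
The upper bound comes from a sharp Sperner-type inequality for pairs of
antichains.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

The global dimension of a finite-dimensional algebra is controlled by its
simple modules. For algebras built from combinatorial data, computing it
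therefore involves two problems. One has to resolve the simple modules, and one
has to decide which of them has the largest projective dimension. The second
problem belongs to extremal combinatorics.

We consider both problems for an algebra arising in multiparameter persistence.
A persistence module with $d$ parameters is a representation of a product of
$d$ chains. For $d\geq2$ it need not be a direct sum of interval
representations, but it can be resolved by such sums \cite{AENY,BBH24}. The
largest length needed for these resolutions is the interval-resolution global
dimension $\intresgldim_\kk P$ of the indexing poset $P$.

Our setting is that of \cite{Aoki}. Fix a field $\kk$ and a finite connected
poset $P$. Write $\Int(P)$ for the set of its intervals, that is, its nonempty
connected convex subsets, and $\I_S$ for the interval representation with
support $S$. Put
\[
G_P=\bigoplus_{S\in\Int(P)}\I_S
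\quad\text{and}\quad
\Lambda_P=\End_P(G_P)^{\op}.
\]
The simple $\Lambda_P$-modules $\LL(S)$ are indexed by $\Int(P)$, and
$\intresgldim_\kk P=\gldim\Lambda_P-2$ when $|P|>1$ \cite{AENY}. Aoki computed
the Ext groups between the simple modules and deduced that $\gldim\Lambda_P$ is
the maximum of a statistic on the saturated pairs of intervals
\cite[Theorems~6.3 and~6.5]{Aoki}. For two-dimensional grids he solved the
resulting extremal problem \cite[Theorem~7.1]{Aoki}:
\begin{equation}
\label{eq:aoki}
\gldim\Lambda_{[m]\times[\ell]}=\min\{2\ell,m+\ell-2\}
\qquad(m\geq\ell\geq2).
\end{equation}

\medskip
The main purpose of this paper is to extend \eqref{eq:aoki} to any number of
parameters. We begin with arbitrary posets. The Ext formula of \cite{Aoki}
gives the terms of the minimal resolution of $\LL(S)$, but not the maps between
them. Our first result is a resolution in which both are explicit. For
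$S\in\Int(P)$, put $\Cov(S)=\Min(S\up\setminus S)$, and for
$A\subseteq\Cov(S)$ and $B\subseteq\Min(S)$, put
\[
S(A,B)=(S\setminus B)\cup(A\dn\setminus S\dn).
\]

\begin{theorem}[Theorem~\ref{thm:resolution}]
The representations $\I_{S(A,B)}$ form a commutative cube of inclusions and
quotient maps. The functor $\Hom_P(G_P,-)$ sends its total complex to a
projective resolution of $\LL(S)$.
\end{theorem}

The dual cube computes all interval Betti numbers of every representation of
$P$ (Corollary~\ref{cor:betti}). The resolution also shows that the projective
dimension of a simple module is at most the total size of two antichains.
This bound is attained for products with a long chain.

To make this precise, let $Q$ be a finite connected poset with $|Q|\geq2$. For
$q\in Q$, let $u(q)$ and $v(q)$ be the largest cardinalities of chains with
least element $q$ and with greatest element $q$, respectively. Let
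$\mathcal G_m(Q)$ be the graph on $Q$ whose edges are the pairs $q<q'$ with
$u(q)+v(q')\leq m$. Denote by $\theta(Q)$ the least $m$ for which this graph is
connected.

\begin{theorem}[Theorem~\ref{thm:stabilization}]
For every $m\geq1$ we have $\gldim\Lambda_{Q\times[m]}\leq2|Q|$, with equality
if and only if $m\geq\theta(Q)$.
\end{theorem}

For a general grid, the two antichains cannot both have maximal size, and one
has to quantify how they obstruct each other. Let $\mm=(m_1,\ldots,m_d)$ with
$d\geq2$ and all $m_i\geq2$. Put $G_\mm=[m_1]\times\cdots\times[m_d]$, and
define $N$, $k$, and the rank sizes $w_r$ by
\begin{equation}
\label{eq:rank-sizes}
N=\sum_{i=1}^d(m_i-1),\qquad
k=\lfloor N/2\rfloor,\qquad
\sum_{r=0}^Nw_rz^r=\prod_{i=1}^d(1+z+\cdots+z^{m_i-1}).
\end{equation}
Our main theorem is the following.

\begin{theorem}[Theorem~\ref{thm:grid}]
For every such $\mm$ and every field $\kk$,
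\[
\gldim\Lambda_{G_\mm}=w_{k-1}+w_{k+1}
\quad\text{and}\quad
\intresgldim_\kk G_\mm=w_{k-1}+w_{k+1}-2.
\]
\end{theorem}

Thus $\gldim\Lambda_{G_\mm}$ is the sum of the second and third largest rank
sizes, counted with repetition. The case $d=2$ is \eqref{eq:aoki}. For the cube
$[m]^3$ the value is $\lfloor3(m^2-1)/2\rfloor$. Table~\ref{tab:values} gives
further examples.

\begin{table}[tb]
\centering
\caption{The global dimension of $\Lambda_{[m]^d}$. The column $d=2$ is due to
\cite{Aoki}.}
\label{tab:values}
\begin{tabular}{crrrr}
\toprule
$m$&$d=2$&$d=3$&$d=4$&$d=5$\\
\midrule
2&2&4&8&15\\
3&4&12&32&90\\
4&6&22&80&290\\
5&8&36&160&730\\
\bottomrule
\end{tabular}
\end{table}

\medskip
\noindent
{\bf Related work.}
The closest work is \cite{Aoki}. Our lower bound for grids uses three
consecutive ranks, as Aoki's does in dimension two. His upper bound counts rows
and columns in the plane. We replace that count by
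Proposition~\ref{prop:antichains}, which is the main new ingredient. We also
borrow from the proof of \cite[Theorem~5.4]{Aoki} the device of splitting a
complex of Hom spaces into simplices according to supports.
Proposition~\ref{prop:ext} below is Aoki's Ext formula in different
coordinates. We derive it from our resolution because that is the form in which
we use it.

Blanchette--Desrochers--Hanson--Scoccola proved that
$\intresgldim_\kk(Q\times[m])$ is bounded in $m$ for each finite poset $Q$, and
that the supremum is attained at $m=4|Q|+1$ when $Q$ is a grid
\cite[Theorem~C]{BDHS}. The value and the threshold were found in \cite{Aoki}
when $Q$ is a chain. Theorem~\ref{thm:stabilization} finds them for all
connected $Q$ with $|Q|\geq2$.

The first differential of our complex is closely related to the irreducible
morphisms of \cite[Proposition~6.8]{BBH25} and to the radical approximations of
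\cite{BDHS}, where the set $\Cov(S)$ also appears. Resolutions indexed by the
subsets of an antichain occur for lattices in \cite{IM22}, and in the Koszul
complexes of \cite{CGRST}. Asashiba \cite{Asashiba} showed that relative Betti
numbers are computed by relative Koszul coresolutions, which he constructs by
successive approximations. Corollary~\ref{cor:betti} applies his principle to a
coresolution given in closed form.

Symmetric chain decompositions of grids go back to \cite{BTK}, and we use their
bracketing description from \cite{GK}. We average over all orderings of the
coordinates, in the spirit of Lubell's proof of Sperner's theorem
\cite{Lubell}. Different orderings are compared by rearrangements of paths akin
to those in the cycle lemma \cite{DM}.

\medskip
\noindent
{\bf Organization.}
Section~\ref{sec:preliminaries} states the two results that we import.
Section~\ref{sec:resolutions} constructs the resolutions.
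Section~\ref{sec:invariants} applies them to Betti numbers, Ext groups, and
products with a chain. Section~\ref{sec:grids} proves the formula for grids,
using an inequality for antichains that is proved in
Appendix~\ref{app:antichains}.

\medskip
\noindent
{\bf Notation.}
We put $[m]=\{1,\ldots,m\}$ and $\D=\Hom_\kk(-,\kk)$. For a subset $X$ of a
poset, $X\up$ and $X\dn$ are the upset and the downset generated by $X$, and
$\pi_0(X)$ is the set of connected components of the comparability graph of
$X$. Modules are finitely generated left modules unless stated otherwise.

For a finite set $V$, let $\Sigma_\bullet(V)$ be the augmented chain complex
over $\kk$ of the simplex on $V$, graded so that $F\subseteq V$ has degree
$|F|$. It is exact if $V\neq\varnothing$, and it is $\kk$ in degree zero if
$V=\varnothing$.

\section{Preliminaries}
\label{sec:preliminaries}

Let $\rep_\kk P$ be the category of functors from $P$ to finite-dimensional
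$\kk$-vector spaces. A subset $Z\subseteq P$ is \emph{convex} if
$Z=Z\up\cap Z\dn$. For such a subset, $\I_Z$ is the representation that is
$\kk$ on $Z$ and zero elsewhere, with identity maps inside $Z$. The components
of $Z$ are intervals, and
\[
\I_Z=\bigoplus_{C\in\pi_0(Z)}\I_C\in\add(G_P).
\]

A subset $W\subseteq Z$ is a \emph{relative downset} in $Z$ if $W\dn\cap Z=W$,
and a \emph{relative upset} in $Z$ if $W\up\cap Z=W$. In the first case there
is a quotient map $\I_Z\to\I_W$, and in the second an inclusion $\I_W\to\I_Z$.
Both are the identity on $W$. For $R\in\Int(P)$, let $\cD(R)$ be the set of
intervals that are relative downsets in $R$, and put
\[
\Adm(R,Z)=\{W\in\cD(R)\mid W\text{ is a relative upset in }Z\}.
\]
The members of $\Adm(R,Z)$ are components of $R\cap Z$, so they are pairwise
disjoint. For $W\in\Adm(R,Z)$, let $\rho^W$ be the composite
$\I_R\to\I_W\to\I_Z$.

\begin{proposition}[{\cite[Proposition~5.5]{BBH24}}]
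\label{prop:basis}
For $R\in\Int(P)$ and convex $Z\subseteq P$, the morphisms $\rho^W$ with
$W\in\Adm(R,Z)$ are a basis of $\Hom_P(\I_R,\I_Z)$.
\end{proposition}

The cited statement concerns connected $Z$, and the general case follows by
summing over components.

The functor $\Phi=\Hom_P(G_P,-)$ identifies $\add(G_P)$ with the category of
projective $\Lambda_P$-modules. If $e_R$ is the idempotent belonging to $\I_R$,
then $e_R\Phi(M)=\Hom_P(\I_R,M)$. We write $\PP(S)=\Phi(\I_S)$ and denote its
one-dimensional top by $\LL(S)$. A minimal interval resolution of $M$ is a
resolution by objects of $\add(G_P)$ that $\Phi$ sends to a minimal projective
resolution of $\Phi(M)$. The multiplicity of $\I_S$ in its $p$th term is the
\emph{interval Betti number} $\beta^p_M(S)$. The supremum of the lengths of
these resolutions is $\intresgldim_\kk P$.

\begin{proposition}[{\cite[Propositions~3.15 and~4.5]{AENY}}]
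\label{prop:auslander}
If $|P|>1$, then $\intresgldim_\kk P=\gldim\Lambda_P-2$.
\end{proposition}

\section{Projective resolutions of simple modules}
\label{sec:resolutions}

In this section we fix $S\in\Int(P)$ and resolve $\LL(S)$
(Theorem~\ref{thm:resolution}).

\subsection{A cube of convex subsets}

Recall that $\Cov(S)=\Min(S\up\setminus S)$. Since $S$ is convex,
\begin{equation}
\label{eq:cov-disjoint}
\Cov(S)\cap S\dn=\varnothing.
\end{equation}
For $a\in\Cov(S)$, put $H_a=\{a\}\dn\setminus S\dn$. This set has greatest
element $a$, so it is connected. Put $E=S\dn\setminus S$. For
$A\subseteq\Cov(S)$ and $B\subseteq\Min(S)$, we have
\begin{equation}
\label{eq:SAB}
S(A,B)=(S\setminus B)\cup\bigcup_{a\in A}H_a=(S\cup A)\dn\setminus(E\cup B).
\end{equation}

\begin{lemma}
\label{lem:cube}
Let $A'\subseteq A\subseteq\Cov(S)$ and $B'\subseteq B\subseteq\Min(S)$.
\begin{enumerate}[\rm (1)]
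\item The set $S(A,B)$ is convex and disjoint from $B\dn$. It contains
$S(A',B)$ as a relative downset, and it is a relative upset in $S(A,B')$.
\item We have $S(A,B)\cap\Cov(S)=A$ and $S(A,B)\cap\Min(S)=\Min(S)\setminus B$.
\item If $R\in\Int(P)$ and $S\in\cD(R)$, then $R\cap\Cov(S)=\varnothing$ if and
only if $R=S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convexity of $S$ implies that $E$ is a downset of $P$, and hence so is
$E\cup B$. Thus \eqref{eq:SAB} presents $S(A,B)$ as a difference of two
downsets, the first increasing with $A$ and the second with $B$. This gives
(1). Assertion (2) follows from \eqref{eq:cov-disjoint} and the fact that
$\Cov(S)$ is an antichain.

For (3), suppose that $R\neq S$. As $R$ is connected, some $s\in S$ is
comparable with some $x\in R\setminus S$, and $s<x$ because $S\in\cD(R)$.
Choose $a\in\Cov(S)$ with $a\leq x$. Then $a$ lies between an element of $S$
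and $x$, so $a\in R$. The converse is clear.
\end{proof}

\subsection{Construction of the resolution}

Choose a total order on the set $\Cov(S)\sqcup\Min(S)$ in which $\Cov(S)$ comes
first. For a subset $F=A\sqcup B$, write $S_F=S(A,B)$. For $x\in F$,
Lemma~\ref{lem:cube}(1) gives a morphism
\[
\delta_{F,x}\colon\I_{S_F}\longrightarrow\I_{S_{F\setminus\{x\}}},
\]
which is a quotient map if $x\in A$ and an inclusion if $x\in B$. If
$F''\subseteq F'\subseteq F$, then $S_F\cap S_{F''}\subseteq S_{F'}$ by
\eqref{eq:SAB}. Hence any composite of these morphisms from $\I_{S_F}$ to
$\I_{S_{F''}}$ is the identity on $S_F\cap S_{F''}$ and zero elsewhere. The
cube therefore commutes, and we obtain a complex $\KK_\bullet(S)$ in
$\add(G_P)$ by setting
\[
\KK_p(S)=\bigoplus_{|F|=p}\I_{S_F},
\qquad
\partial|_{\I_{S_F}}=\sum_{x\in F}(-1)^{n(F,x)}\delta_{F,x},
\]
where $n(F,x)$ is the number of elements of $F$ preceding $x$. Note that
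$\KK_0(S)=\I_S$.

\begin{theorem}
\label{thm:resolution}
The complex $\Phi(\KK_\bullet(S))$ is a projective resolution of $\LL(S)$. In
particular,
\begin{equation}
\label{eq:pd-bound}
\pd\LL(S)\leq|\Cov(S)|+|\Min(S)|.
\end{equation}
\end{theorem}

The proof uses the following description of the admissible sets that contain
$\Min(S)$.

\begin{lemma}
\label{lem:full-support}
Let $R\in\Int(P)$ and $A\subseteq\Cov(S)$. Some member of
$\Adm(R,S(A,\varnothing))$ contains $\Min(S)$ if and only if $S\in\cD(R)$ and
$A\subseteq R$. In that case it is unique and equals $W_A=R\cap(S\cup A)\dn$.
\end{lemma}

\begin{proof}
Let $W$ be such a member. It is a relative upset in $S(A,\varnothing)$
containing $\Min(S)$, so $S\cup A\subseteq W\subseteq R$. The set $S$ is a
relative downset in $S(A,\varnothing)$, hence in $W$. Since $W\in\cD(R)$, we
obtain $S\in\cD(R)$. Uniqueness holds because admissible sets are disjoint.

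Conversely, suppose that $S\in\cD(R)$ and $A\subseteq R$. Then
$R\cap E=\varnothing$, so $S\cup A\subseteq W_A\subseteq S(A,\varnothing)$.
Every element of $W_A$ lies below an element of the connected set $S\cup A$.
Thus $W_A$ is connected, and $W_A\in\cD(R)$. If $x\in S(A,\varnothing)$ lies
above an element of $W_A$, then $x$ lies between that element and an element of
$S\cup A$. Both belong to $R$, so $x\in R$, and therefore $x\in W_A$. Hence
$W_A$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
It suffices to show that, for $R\in\Int(P)$, the complex
$\Hom_P(\I_R,\KK_\bullet(S))$ is exact if $R\neq S$ and has homology $\kk$,
concentrated in degree zero, if $R=S$. It is the total complex of the bounded
double complex with terms
\[
X_{i,j}=\bigoplus_{|A|=i,\ |B|=j}\Hom_P(\I_R,\I_{S(A,B)}).
\]

We first fix $A$ and take homology in the direction of $B$. Since
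$S(A,B)=S(A,\varnothing)\setminus B$ is a relative upset in $S(A,\varnothing)$,
\[
\Adm(R,S(A,B))=\{W\in\Adm(R,S(A,\varnothing))\mid W\cap B=\varnothing\}.
\]
The inclusions in the cube send $\rho^W$ to $\rho^W$. By
Proposition~\ref{prop:basis}, the complex for fixed $A$ is therefore isomorphic
to
\[
\bigoplus_{W\in\Adm(R,S(A,\varnothing))}\Sigma_\bullet(\Min(S)\setminus W).
\]
By Lemma~\ref{lem:full-support}, it is exact unless $S\in\cD(R)$ and
$A\subseteq R$. In the remaining case, its homology is one-dimensional, lies in
degree $j=0$, and is spanned by the class of $\rho^{W_A}$.

It follows that the total complex is exact if $S\notin\cD(R)$. If $S\in\cD(R)$,
it is quasi-isomorphic to the complex spanned by the classes of $\rho^{W_A}$
with $A\subseteq R\cap\Cov(S)$. For $a\in A$, we have
$W_A\cap S(A\setminus\{a\},\varnothing)=W_{A\setminus\{a\}}$, so the
corresponding quotient map sends $\rho^{W_A}$ to $\rho^{W_{A\setminus\{a\}}}$.
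This last complex is thus $\Sigma_\bullet(R\cap\Cov(S))$, and
Lemma~\ref{lem:cube}(3) completes the proof.
\end{proof}

\begin{remark}
The resolution is not always minimal. Let $P=\{b,x,y,a\}$ be ordered by $b<x$
and $b<y<a$, and let $S=\{b,x,y\}$. Then $\{x\}$ is a component of both
$S(\{a\},\{b\})$ and $S(\varnothing,\{b\})$, and the differential has an
invertible entry between these summands.
\end{remark}

\section{Homological invariants}
\label{sec:invariants}

We now read off Betti numbers and Ext groups from Theorem~\ref{thm:resolution},
and apply the results to products with a chain.

\subsection{Interval Betti numbers}

Form the complex $\KK_\bullet(S)$ over $P^{\op}$ and apply $\D$. The result is
a cochain complex $\KK^\bullet(S)$ in $\rep_\kk P$ with terms
\[
\KK^p(S)=
\bigoplus_{\substack{A\subseteq\Max(S\dn\setminus S),\ B\subseteq\Max(S)\\|A|+|B|=p}}
\I_{(S\setminus B)\cup(A\up\setminus S\up)}.
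\]
Its differentials are again signed sums of inclusions and quotient maps.

\begin{corollary}
\label{cor:betti}
For all $M\in\rep_\kk P$, $S\in\Int(P)$, and $p\geq0$,
\[
\beta^p_M(S)=\dim_\kk H_p\bigl(\Hom_P(\KK^\bullet(S),M)\bigr).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:resolution} for $P^{\op}$, the complex
$\Hom_P(\KK^\bullet(S),G_P)$ is a projective resolution of the simple right
$\Lambda_P$-module $\D\LL(S)$. For $X\in\add(G_P)$, composition gives a natural
isomorphism $\Hom_P(X,G_P)\otimes_{\Lambda_P}\Phi(M)\cong\Hom_P(X,M)$. The
homology in the statement is therefore $\Tor_p^{\Lambda_P}(\D\LL(S),\Phi(M))$.
Computing this group from a minimal projective resolution of $\Phi(M)$ shows
that its dimension is $\beta_M^p(S)$.
\end{proof}

\subsection{Ext groups between simple modules}

For $S,C\in\Int(P)$, put
\[
\cF(S,C)=\{(A,B)\mid A\subseteq\Cov(S),\ B\subseteq\Min(S),\ C\in\pi_0(S(A,B))\}.
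\]
Let $\Nb(C)$ be the set of elements of $P\setminus C$ that are comparable with
some element of $C$. Define
\begin{align*}
A_0&=\Cov(S)\cap C,& A_1&=\{a\in\Cov(S)\mid H_a\cap\Nb(C)=\varnothing\},\\
B_0&=\Min(S)\cap\Nb(C),& B_1&=\Min(S)\setminus C.
\end{align*}

\begin{lemma}
\label{lem:box}
If $\cF(S,C)$ is nonempty, then it consists exactly of the pairs $(A,B)$ with
$A_0\subseteq A\subseteq A_1$ and $B_0\subseteq B\subseteq B_1$.
\end{lemma}

\begin{proof}
The connected set $C$ is a component of a subset $Z$ exactly when
$C\subseteq Z$ and $Z\cap\Nb(C)=\varnothing$. The four inclusions are therefore
necessary, by \eqref{eq:SAB} and Lemma~\ref{lem:cube}(2).

Choose $(A',B')\in\cF(S,C)$. Then $S\setminus\Min(S)$ is disjoint from
$\Nb(C)$. If $a\in A'$ and $H_a$ meets $C$, then $H_a\subseteq C$ by
connectedness, so $a\in A_0$. Hence $C\subseteq S(A_0,B_1)$. Now let $(A,B)$
satisfy the four inclusions. Then $C\subseteq S(A_0,B_1)\subseteq S(A,B)$.
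Moreover, $S(A,B)$ is the union of $S\setminus\Min(S)$, of
$\Min(S)\setminus B$, and of the $H_a$ with $a\in A$, and none of these sets
meets $\Nb(C)$.
\end{proof}

\begin{proposition}[{cf.\ \cite[Theorem~6.3]{Aoki}}]
\label{prop:ext}
The group $\Ext^p_{\Lambda_P}(\LL(S),\LL(C))$ is nonzero if and only if
$\cF(S,C)$ consists of a single pair $(A,B)$ and $p=|A|+|B|$. In that case the
group is one-dimensional, and
\begin{equation}
\label{eq:critical}
A\subseteq C,\qquad B=\Min(S)\setminus C\subseteq\Nb(C).
\end{equation}
\end{proposition}

\begin{proof}
The functor $\Hom_{\Lambda_P}(-,\LL(C))$ sends $\PP(C)$ to $\kk$ and the other
indecomposable projectives to zero. Applied to $\Phi(\KK_\bullet(S))$, it gives
a complex with basis $\cF(S,C)$, where $(A,B)$ has degree $|A|+|B|$. Whenever
$\I_C$ is a summand of both the source and the target of $\delta_{F,x}$, the
entry of $\delta_{F,x}$ between these summands is the identity. If $\cF(S,C)$
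is nonempty, Lemma~\ref{lem:box} thus identifies this complex, after a shift
and a change of signs of basis vectors, with
$\D\Sigma_\bullet\bigl((A_1\setminus A_0)\sqcup(B_1\setminus B_0)\bigr)$. It is
exact unless $A_0=A_1$ and $B_0=B_1$. All the assertions follow.
\end{proof}

Comparison with \cite[Theorem~6.3]{Aoki} shows that $|\cF(S,C)|=1$ exactly when
$(S,C)$ is saturated in Aoki's sense. We will not need this fact.

\begin{corollary}
\label{cor:attained}
If $|S|\geq2$ and $S(\Cov(S),\Min(S))$ is connected, then equality holds in
\eqref{eq:pd-bound}.
\end{corollary}

\begin{proof}
Put $C=S(\Cov(S),\Min(S))$. Every minimal element of $S$ lies below an element
of $S\setminus\Min(S)\subseteq C$. Thus $C$ is an interval with $B_0=\Min(S)$
and $A_0=\Cov(S)$. Hence $(\Cov(S),\Min(S))$ is the only member of $\cF(S,C)$,
and Proposition~\ref{prop:ext} applies.
\end{proof}

\subsection{Products with a chain}

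Let $Q$ be a finite connected poset with $|Q|\geq2$. We use the functions $u$
and $v$, the graphs $\mathcal G_m(Q)$, and the threshold $\theta(Q)$ from
Section~\ref{sec:introduction}. The graphs increase with $m$, so
$\mathcal G_m(Q)$ is connected exactly when $m\geq\theta(Q)$.

\begin{theorem}
\label{thm:stabilization}
For every $m\geq1$ we have $\gldim\Lambda_{Q\times[m]}\leq2|Q|$, with equality
if and only if $m\geq\theta(Q)$. In particular, the stable value of
$\intresgldim_\kk(Q\times[m])$ is $2|Q|-2$.
\end{theorem}

\begin{proof}
An antichain meets each fiber $\{q\}\times[m]$ at most once, so the inequality
follows from \eqref{eq:pd-bound}.

Suppose that equality holds. Then for some interval $S$, the antichains
$\Min(S)$ and $\Cov(S)$ are the graphs of functions $f,g\colon Q\to[m]$,
respectively. Both functions are strictly order-reversing, so $f\geq u$ and
$g\leq m+1-v$. Every $(q,i)\in S$ satisfies $f(q)\leq i<g(q)$, where the second
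inequality follows from \eqref{eq:cov-disjoint}. If $(q,i)\leq(q',i')$ in $S$
with $q\neq q'$, we obtain
\[
u(q)\leq i\leq i'\leq m-v(q'),
\]
so $q<q'$ is an edge of $\mathcal G_m(Q)$. Since $S$ is connected and projects
onto $Q$, this graph is connected.

Conversely, suppose that $\mathcal G_m(Q)$ is connected. Put $f=u$ and
$g=m+1-v$. These functions are strictly order-reversing, and every edge $q<q'$
satisfies
\[
f(q')<f(q)<g(q')<g(q).
\]
Every vertex lies on an edge, so $1\leq f<g\leq m$ on $Q$. The set
\[
S=\{(q,i)\mid f(q)\leq i<g(q)\}
\]
is a difference of two upsets, hence convex. Its fibers are nonempty chains,
and $(q,f(q))\leq(q',g(q')-1)$ for every edge $q<q'$. Thus $S$ is an interval.
We have $S\up=\{(q,i)\mid i\geq f(q)\}$ and $S\dn=\{(q,i)\mid i<g(q)\}$.
Consequently, $\Min(S)$ and $\Cov(S)$ are the graphs of $f$ and $g$, and
$H_a=\{a\}$ for every $a\in\Cov(S)$. Therefore
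\[
S(\Cov(S),\Min(S))=\{(q,i)\mid f(q)<i\leq g(q)\}.
\]
This set is a translate of $S$, so it is connected.
Corollary~\ref{cor:attained} gives $\pd\LL(S)=2|Q|$. The last assertion follows
from Proposition~\ref{prop:auslander}.
\end{proof}

\begin{remark}
If all maximal chains of $Q$ have $h$ elements, then $u(q)+v(q')\geq h+2$ for
$q<q'$, with equality for covers. Hence $\theta(Q)=h+2$. For $Q=G_\mm$, the
exact threshold is therefore $3+\sum_i(m_i-1)$, whereas the bound of
\cite[Theorem~C]{BDHS} is $1+4\prod_im_i$.
\end{remark}

\section{Grids of arbitrary dimension}
\label{sec:grids}

Let $d\geq2$ and $m_1,\ldots,m_d\geq2$. Put $n_i=m_i-1$ and identify $G_\mm$
with
\[
G=\{x\in\mathbb Z^d\mid0\leq x_i\leq n_i\text{ for all }i\}.
\]
Let $\ee_1,\ldots,\ee_d$ be the unit vectors, and put
$D_r=\{x\in G\mid\sum_ix_i=r\}$. With the notation of \eqref{eq:rank-sizes}, we
have $|D_r|=w_r=w_{N-r}$ and $1\leq k\leq N-1$.

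\begin{theorem}
\label{thm:grid}
We have
\[
\gldim\Lambda_G=w_{k-1}+w_{k+1},
\qquad
\intresgldim_\kk G=w_{k-1}+w_{k+1}-2.
\]
\end{theorem}

The upper bound rests on the next inequality, which is proved in
Appendix~\ref{app:antichains}.

\begin{proposition}
\label{prop:antichains}
Let $A$ and $B$ be antichains in $G$ such that
\begin{enumerate}[\rm (i)]
\item every element of $B$ has an upper cover outside $A\up$;
\item every element of $A$ has a lower cover outside $B\dn$.
\end{enumerate}
Then $|A|+|B|\leq w_{k-1}+w_{k+1}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
By Proposition~\ref{prop:auslander}, only the first equality needs proof.

We begin with the upper bound. Suppose that
$\Ext^p_{\Lambda_G}(\LL(S),\LL(C))\neq0$, and let $(A,B)$ be as in
Proposition~\ref{prop:ext}, so that $p=|A|+|B|$. Since $w_{k-1}+w_{k+1}\geq2$,
we may assume that $p\geq3$. This excludes two degenerate cases.

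First, suppose that $S=B=\{b\}$. The elements of $A$ are upper covers of $b$,
and $S(A,B)=\bigcup_{a\in A}H_a$. If $a\neq a'$ in $A$ and some $x\in H_a$ were
below an element of $H_{a'}$, then $x\leq a\wedge a'=b$, contrary to
$x\notin S\dn$. The sets $H_a$ are thus the components of $S(A,B)$. Since
$A\subseteq C$, we get $|A|\leq1$ and $p\leq2$.

Second, suppose that $C=A=\{a\}$. By \eqref{eq:critical} and
\eqref{eq:cov-disjoint}, we have $B=\Min(S)$ and $b<a$ for every $b\in B$. If
$b<x<a$, then $x\in S$ by the minimality of $a$ in $S\up\setminus S$. This
would give $x\in S\setminus B\subseteq S(A,B)$, although $\{a\}$ is a component
of $S(A,B)$. So $B$ consists of lower covers of $a$. Any two of them have join
$a\notin S\dn$. Hence each element of $S$ lies above exactly one minimal
element of $S$. As $S$ is connected, $|B|=1$ and $p=2$.

We can now check the hypotheses of Proposition~\ref{prop:antichains}. Let
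$b\in B$. Then $S\neq\{b\}$ by the first case. Since $b$ is minimal in the
interval $S$, it has an upper cover in $S$, and $S\cap A\up=\varnothing$ by
\eqref{eq:cov-disjoint}. This is (i). Let $a\in A$. Then $a\in C$, and
$C\neq\{a\}$ by the second case. The element $a$ is maximal in $(S\cup A)\dn$,
hence in the interval $C$. It therefore has a lower cover in $C$, and
$C\cap B\dn=\varnothing$ by Lemma~\ref{lem:cube}(1). This is (ii). We conclude
that $p\leq w_{k-1}+w_{k+1}$.

For the lower bound, note that $D_r\cup D_{r+1}$ is an interval for
$0\leq r<N$. Indeed, it is convex. Given distinct $x,y\in D_r$, choose $i$ and
$j$ with $x_i<y_i$ and $x_j>y_j$. The zigzag $x<x+\ee_i>x+\ee_i-\ee_j$ reduces
the $\ell^1$-distance to $y$. Thus $D_r$ lies in one component, and every
element of $D_{r+1}$ lies above an element of $D_r$.

Take $S=D_{k-1}\cup D_k$. Then $\Min(S)=D_{k-1}$ and $\Cov(S)=D_{k+1}$, and
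$S(\Cov(S),\Min(S))=D_k\cup D_{k+1}$ is connected.
Corollary~\ref{cor:attained} gives $\pd\LL(S)=w_{k-1}+w_{k+1}$.
\end{proof}

\begin{corollary}
For $d\geq2$ and $m\geq2$,
\[
\gldim\Lambda_{[2]^d}=\binom d{\lfloor d/2\rfloor-1}+\binom d{\lfloor d/2\rfloor+1},
\qquad
\gldim\Lambda_{[m]^3}=\left\lfloor\frac{3(m^2-1)}2\right\rfloor.
\]
\end{corollary}

\begin{proof}
The rank sizes of $[2]^d$ are binomial coefficients. For $[m]^3$ and
$m-2\leq r\leq2m-1$, inclusion--exclusion gives
\[
w_r=\binom{r+2}2-3\binom{r-m+2}2=\frac{3m^2+1}4-\Bigl(r-\frac N2\Bigr)^2.
\]
Both $k-1$ and $k+1$ lie in this range. Hence $w_{k-1}+w_{k+1}$ is
$(3m^2-3)/2$ for odd $m$ and $(3m^2-4)/2$ for even $m$.
\end{proof}

\appendix

\section{An inequality for pairs of antichains}
\label{app:antichains}

This appendix contains the proof of Proposition~\ref{prop:antichains}. We keep
the notation of Section~\ref{sec:grids}. Each ordering of the coordinates gives
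a symmetric chain decomposition of $G$. The required bound is the sum of
$\min\{2,|\Gamma|-1\}$ over the chains $\Gamma$ of any one of these
decompositions. A chain with at most two elements may contain more than this
share of $A\cup B$. We show that the excess is compensated, over all orderings,
by longer chains that miss $A$ or $B$.

\subsection{Paths and symmetric chains}

An \emph{ordering} is a word $\sigma$ in which each letter of $[d]$ occurs
exactly once. For $x\in G$, the \emph{block} of a letter $i$ consists of $x_i$
down steps followed by $n_i-x_i$ up steps. Concatenating the blocks in the
order $\sigma$ gives a path $\gamma(\sigma,x)$ with $N$ steps. Unless stated
otherwise, it starts at height zero. If $x\in D_r$, it then ends at height
$N-2r$. A \emph{junction} is a vertex of the path at which a block starts or
ends.

Consider the last vertex of minimal height on $\gamma(\sigma,x)$. If it is the
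terminal vertex, we leave $f_\sigma(x)$ undefined. Otherwise it is followed by
an up step and is not preceded by one. That step is thus the first up step in
the block of some letter $t$, and we put $f_\sigma(x)=x+\ee_t$. The effect on
the path is to turn this step into a down step.

The following lemma is the construction of \cite{BTK,GK}. We include the proof
to fix conventions.

\begin{lemma}
\label{lem:scd}
The partial map $f_\sigma$ is injective, and $x$ lies outside its image exactly
when $\gamma(\sigma,x)$ has no negative height. The maximal sequences
$x,f_\sigma(x),f_\sigma^2(x),\ldots$ partition $G$ into chains, each running
from some $D_r$ to $D_{N-r}$. The involution $x\mapsto x^*=(n_i-x_i)_i$ carries
these chains to the chains for the reversed ordering.
\end{lemma}

\begin{proof}
Let $h$ be the minimal height of $\gamma(\sigma,x)$. If $h<0$, the first vertex
of height $h$ is the end of the last down step in some block. Define
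$g_\sigma(x)$ by turning this step into an up step.

Applying $f_\sigma$ lowers all vertices after the changed step by $2$. They had
height at least $h+1$, so the new minimum is $h-1$, and it is first attained at
the end of the changed step. Similarly, after applying $g_\sigma$, the new
minimum is $h+1$, and it is last attained at the start of the changed step.
Thus $f_\sigma$ and $g_\sigma$ are mutually inverse partial maps, which proves
the first assertion.

The terminal height minus the minimal height drops by one under $f_\sigma$, and
$f_\sigma$ is defined exactly when this difference is positive. At the least
element $x\in D_r$ of a chain, the difference is $N-2r$. The chain therefore
ends in $D_{N-r}$. Finally, the path of $x^*$ for the reversed ordering is
$\gamma(\sigma,x)$ traversed backwards, up to translation. This reversal
exchanges the rules defining $f$ and $g$.
\end{proof}

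We call these chains the \emph{$\sigma$-chains}. Each of them meets $D_k$. A
$\sigma$-chain is \emph{long} if it meets $D_{k-1}$, and \emph{short}
otherwise. For each $\sigma$ there are $w_{k-1}$ long chains and $w_k-w_{k-1}$
short chains. A short chain has one element if $N$ is even, and two elements if
$N$ is odd.

\subsection{Rearranging blocks}

\begin{definition}
A \emph{marked triple} $(\sigma,b,s)$ consists of an ordering $\sigma$, the
least element $b\in D_k$ of a short $\sigma$-chain, and a letter $s$ with
$b+\ee_s\in G$. If $N$ is odd, we write $f_\sigma(b)=b+\ee_t$ and also require
that $s\neq t$. The triple has \emph{type}~I if $N$ is even, or if $N$ is odd
and $t$ precedes $s$ in $\sigma$. Otherwise it has \emph{type}~II.
\end{definition}

\begin{lemma}
\label{lem:rearrangement}
One can assign an ordering $\tau$ to each marked triple $(\sigma,b,s)$ so that
the following hold, where $y=b+\ee_s$.
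\begin{enumerate}[\rm (1)]
\item The map $(\sigma,b,s)\mapsto(\tau,y)$ is injective on the triples of each
type.
\item If $N$ is even, then $f_\tau(y)$ is either undefined or equal to
$y+\ee_t$ for some letter $t$ preceding $s$ in $\sigma$.
\item If $N$ is odd and $f_\sigma(b)=b+\ee_t$, then $f_\tau(y)=y+\ee_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\epsilon=N-2k\in\{0,1\}$. By Lemma~\ref{lem:scd}, the path
$\gamma(\sigma,b)$ has nonnegative heights, and it ends at height $\epsilon$.
If $N$ is odd, its last vertex of height zero is the start of the first up step
in the block of $t$. Let $h$ be the height at which the block of $s$ starts.

Call a word \emph{balanced} if the concatenation of its blocks for $b$ ends at
its initial height and never goes below that height. The empty word is
balanced. For both types, $\tau$ will begin with $\beta s$ for a balanced word
$\beta$. We use two observations about such an ordering.

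\begin{enumerate}[(a)]
\item The path $\gamma(\tau,y)$ is obtained from $\gamma(\tau,b)$ by turning
the first up step in the block of $s$ into a down step. If the two paths are
drawn with the same terminal vertex, then $\gamma(\tau,y)$ lies weakly above
$\gamma(\tau,b)$, and they agree from the end of the block of $s$ onwards.
\item The blocks of $\beta$ are the same for $y$ and for $b$, and the block of
$s$ for $y$ begins with a down step. This is therefore the first step that
takes $\gamma(\tau,y)$ below its initial height. Hence $(\tau,y)$ determines
$s$, $\beta$, and $b=y-\ee_s$.
\end{enumerate}

\smallskip
\noindent\emph{Type} I. Let $\beta$ be the longest balanced prefix of the part
of $\sigma$ preceding $s$. Write
\[
\sigma=\beta\,\alpha\,s\,\omega
\qquad\text{and put}\qquad
\tau=\beta\,s\,\omega\,\alpha.
\]
In $\gamma(\sigma,b)$, the part belonging to $s\omega$ has heights at least
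$\epsilon$. The part belonging to $\alpha$ starts at height zero, and by the
maximality of $\beta$ it has no other junction of height zero. If $N$ is odd,
then $t$ occurs in $\alpha$, because all heights are positive from the end of
the block of $t$ onwards.

Draw $\gamma(\tau,b)$ starting at height $h-\epsilon\geq0$. The part $\beta$
stays nonnegative and returns to $h-\epsilon$. The part $s\omega$ lies
$\epsilon$ lower than in $\gamma(\sigma,b)$, so it stays nonnegative and ends
at height zero. The part $\alpha$ then has the same heights as in
$\gamma(\sigma,b)$. Draw $\gamma(\tau,y)$ as in (a). Its minimal height is
zero, and its final part $\alpha$ again has the same heights as in
$\gamma(\sigma,b)$.

The last vertex of minimal height thus lies at or after the end of $s\omega$.
So $f_\tau(y)$, if defined, increases a coordinate whose letter occurs in
$\alpha$. This proves (2). If $N$ is odd, that vertex is the start of the first
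up step in the block of $t$, which proves (3) for this type. Moreover, the end
of $s\omega$ is the last junction at which $\gamma(\tau,y)$ has minimal height.
Together with (b), this recovers $\beta$, $s$, $\omega$, $\alpha$, and $b$ from
$(\tau,y)$.

\smallskip
\noindent\emph{Type} II. Now $N$ is odd and $s$ precedes $t$. Let $\beta$ be
the longest balanced suffix of the part of $\sigma$ following $t$. Write
\[
\sigma=\alpha\,s\,\omega\,t\,\eta\,\beta
\qquad\text{and put}\qquad
\tau=\beta\,s\,\omega\,t\,\eta\,\alpha.
\]
After its last vertex of height zero, $\gamma(\sigma,b)$ has heights at least
$1$, and it ends at height $1$. Each junction of height $1$ after that vertex
is therefore the start of a balanced suffix. By the maximality of $\beta$, the
first such junction is the end of $t\eta$.

Draw $\gamma(\tau,b)$ starting at height $h\geq0$. The part $\beta$ stays
nonnegative and returns to $h$. The part $s\omega t\eta$ has the same heights
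as in $\gamma(\sigma,b)$ and ends at height $1$. The part $\alpha$ lies one
unit higher than in $\gamma(\sigma,b)$, so its heights are positive. Draw
$\gamma(\tau,y)$ as in (a). Its minimal height is zero, and this height is last
attained at the start of the first up step in the block of $t$. This proves
(3). The end of $t\eta$ is the first later junction lying one unit above the
minimum. Together with (b), this recovers $\beta$, the word $s\omega t\eta$,
$\alpha$, and $b$ from $(\tau,y)$. This completes the proof of (1).
\end{proof}

\subsection{Averaging over orderings}

\begin{proof}[Proof of Proposition~\ref{prop:antichains}]
For an antichain $X$, let $\mu(X)$ be the number of pairs $(\sigma,\Gamma)$
such that $\Gamma$ is a long $\sigma$-chain disjoint from $X$. Let $\zeta(X)$
be the number of pairs $(\sigma,\Gamma)$ such that $\Gamma$ is a short
$\sigma$-chain meeting $X$. A chain meets $X$ at most once, so summing over the
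$d!$ orderings gives
\begin{equation}
\label{eq:count}
d!\,|X|=d!\,w_{k-1}-\mu(X)+\zeta(X).
\end{equation}
By Lemma~\ref{lem:scd}, both $\mu$ and $\zeta$ are invariant under
$X\mapsto X^*$. Also, the hypotheses of the proposition are preserved when
$(A,B)$ is replaced by $(B^*,A^*)$.

We use the following criterion.
\begin{enumerate}
\item[$(*)$] Suppose that $y\notin A\up$ and that $f_\tau(y)$ is either
undefined or strictly above an element of $A$. Then the $\tau$-chain through
$y$ is disjoint from $A$.
\end{enumerate}
Indeed, the elements of this chain up to $y$ lie outside $A\up$, and the later
ones lie strictly above an element of the antichain $A$.

\smallskip
Suppose first that $N$ is even. We claim that $\zeta(B)\leq\mu(A)$. Let $\{b\}$
be a short $\sigma$-chain with $b\in B$. By (i), there is a letter $s$ with
$y=b+\ee_s\in G\setminus A\up$. Choose the first such letter in $\sigma$, and
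let $\tau$ be the ordering assigned to $(\sigma,b,s)$ by
Lemma~\ref{lem:rearrangement}. If $f_\tau(y)$ is defined, it equals $y+\ee_t$
for some $t$ preceding $s$ in $\sigma$. Then $b+\ee_t\in G$, so
$b+\ee_t\in A\up$ by the choice of $s$, and $f_\tau(y)>b+\ee_t$. In either
case, $(*)$ shows that the $\tau$-chain $\Gamma$ through $y$ is disjoint from
$A$. It meets $D_{k+1}$, hence also $D_{N-k-1}=D_{k-1}$, so it is long.

The pair $(\tau,\Gamma)$ determines $y$ as the element of $\Gamma\cap D_{k+1}$.
It therefore determines $(\sigma,b)$ by Lemma~\ref{lem:rearrangement}(1). This
proves the claim. Applied to $(B^*,A^*)$, the claim gives $\zeta(A)\leq\mu(B)$.
Adding \eqref{eq:count} for $A$ and for $B$, we obtain
\[
|A|+|B|\leq2w_{k-1}=w_{k-1}+w_{k+1}.
\]

\smallskip
Suppose next that $N$ is odd. Let $\kappa$ be the number of pairs consisting of
an ordering $\sigma$ and a short $\sigma$-chain that meets both $A$ and $B$.
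Then
\begin{equation}
\label{eq:short}
\zeta(A)+\zeta(B)\leq d!\,(w_k-w_{k-1})+\kappa.
\end{equation}
We claim that $\kappa\leq2\mu(A)$. Condition (i) implies that
$B\cap A\up=\varnothing$. Hence a short $\sigma$-chain meeting both antichains
has the form $\{b,a\}$ with $b\in B$ and $a=f_\sigma(b)=b+\ee_t\in A$. By (i),
choose $s$ with $y=b+\ee_s\in G\setminus A\up$. Then $s\neq t$, so
$(\sigma,b,s)$ is a marked triple. For the ordering $\tau$ assigned to it,
Lemma~\ref{lem:rearrangement}(3) gives
\[
f_\tau(y)=y+\ee_t=a+\ee_s>a.
\]
By $(*)$, the $\tau$-chain $\Gamma$ through $y$ is disjoint from $A$. It meets
$D_{k+2}$, hence also $D_{N-k-2}=D_{k-1}$, so it is long.

As before, $(\tau,\Gamma)$ determines $y$. By
Lemma~\ref{lem:rearrangement}(1), it arises from at most one marked triple of
each type. This proves the claim. The number $\kappa$ is unchanged when $(A,B)$
is replaced by $(B^*,A^*)$, so we also have $\kappa\leq2\mu(B)$. Thus
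$\kappa\leq\mu(A)+\mu(B)$. Combining this with \eqref{eq:count} and
\eqref{eq:short} yields
\[
|A|+|B|\leq2w_{k-1}+(w_k-w_{k-1})=w_{k-1}+w_{k+1},
\]
since $w_k=w_{k+1}$ for odd $N$.
\end{proof}

\end{document}
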